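\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\eqdef{\mathrel{\buildrel \text{def}\over=}}
\newcommand\real{\mathbb{R}}
\newcommand\Rp{\mathbb{R}_+}
\newcommand\nat{\mathbb{N}}
\newcommand\B{\mathfrak{B}}
\newcommand\C{\mathfrak{C}}
\newcommand\Pf{\mathcal{P}}
\newcommand\E{\mathbb{E}}
\newcommand\eps{\varepsilon}
\newcommand\diff{\smallsetminus}
\newcommand\upc{\mathop{\uparrow}}
\newcommand\dc{\mathop{\downarrow}}
\newcommand\hi{\mathrm{hi}}
\newcommand\lo{\mathrm{lo}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\loss}{loss}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{deflem}[theorem]{Def.\ and Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

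\title{Compact Barycentric Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A compact convex set may fail to be locally convex, and may then carry no
continuous affine function except the constants. We give a structure theorem
that covers such sets. The metrizable compact Hausdorff topological
barycentric algebras, equivalently the metrizable compact convex subsets of
arbitrary Hausdorff topological vector spaces, are exactly the inverse limits
of sequences of polytopes along nonexpansive maps that are affine up to
summable errors. The same holds in the presence of an ordering. We deduce that
the Hahn-Banach sandwich theorem is valid on every compact ordered convex set,
with no assumption of local convexity, if ``affine'' is replaced by ``affine
up to an arbitrarily small error''. It follows that a compact operator defined
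on a K-space always maps the unit ball into a locally convex compact set. In
the other direction, two explicit inverse systems yield a compact simplex with
no extreme point, and a linearly separated, stably compact topological
barycentric algebra on which some probability valuation has no barycenter. We
also answer a question of Goubault-Larrecq, by showing that topological cones
need not be weakly locally convex.

\smallskip\noindent
MSC classification [2020]: 46A55, 46A16, 52A01, 52A07, 39B82
\end{abstract}

\tableofcontents

\section{Introduction}

Convexity theory rests on the Hahn-Banach theorem, and the Hahn-Banach theorem
rests on local convexity. This remains so in the $T_0$ theory of cones due to
Klaus Keimel \cite{Keimel:cones}, and in its extension to barycentric algebras
by Jean Goubault-Larrecq \cite{GL}. The separation theorems of that theory
start from convex open sets, and its barycenter existence theorems
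\cite{GLJ,GL} assume a base of convex compact neighborhoods. Goubault-Larrecq
asks whether weak local convexity might be automatic in topological cones
\cite[Section~6.4]{GL}. There is a broader question behind this one: what does
a compact convex structure look like when nothing is assumed about its convex
neighborhoods?

The Hausdorff version of that question is old. Jimmie D. Lawson
\cite{Lawson}, Robert E. Jamison, Richard O'Brien and Peter D. Taylor
\cite{JOT}, and James W. Roberts \cite{Roberts:embed} proved that a compact
convex set with enough convex neighborhoods embeds in a locally convex space.
Roberts then built a compact convex set with no extreme point \cite{Roberts}.
Nigel J. Kalton and N. Tenney Peck analyzed that construction further
\cite{KP:Roberts}, see also \cite{KPR,JC}, and Kalton found a compact convex
set that does not even embed in $L_0$ \cite{Kalton:complex}. These are
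examples, and they give no description of the general case. The usual
description, by duality with the continuous affine functions, is unavailable
because those functions do not separate points; see \cite{BP} for a recent
account.

We give such a description. The metrizable locally convex compact convex sets
are the inverse limits of sequences of finite-dimensional ones along affine
maps. Our main result, Theorem~\ref{thm:rep}, is that one obtains \emph{all}
the metrizable compact convex sets, and nothing else, by allowing nonexpansive
bonding maps that are affine up to summable errors. In particular, the points
of every compact convex set are separated by continuous functions that are as
nearly affine as we please, with bounds that do not deteriorate as the error
tends to $0$. We work throughout with a closed ordering, as in
\cite{Keimel:monad}, so the results also apply to the associated stably compact
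$T_0$ spaces. They do not apply to non-cancellative barycentric algebras such
as semilattices; see Problem~\ref{pb:T0}.

Several ingredients are borrowed. That almost affine maps can produce
pathological sets is in the spirit of Roberts' construction, and the functions
in our examples are variants of those used by Martin Ribe \cite{Ribe} and by
Kalton and Peck \cite{KP:twisted} for the three-space problem. The main work
here is the converse, that every compact convex set arises from such maps.
There we combine compactness with concentration of measure, in the manner of
Mikhail Gromov and Vitali D. Milman \cite{GM}, then use duality in finite
dimension and McShane's extension formula \cite{McShane}.

\paragraph{Outline.}
Section~\ref{sec:prelim} contains definitions and a few elementary facts. In
Section~\ref{sec:systems} we define almost affine systems and show that their
limits are compact barycentric algebras. Section~\ref{sec:sampling} studies
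means of random samples, and uses them to approximate a given compact algebra
by finitely many almost affine functions. The representation theorem follows in
Section~\ref{sec:rep}. In Section~\ref{sec:sep} we derive a sandwich theorem,
and we show that local convexity can only fail where Hyers-Ulam stability
fails. Section~\ref{sec:examples} is devoted to counterexamples, which show
that the errors cannot be dispensed with even on simplices.

\section{Preliminaries}
\label{sec:prelim}

Our terminology is that of \cite{GL}. A \emph{barycentric algebra} is a set
with operations $x +_a y$, $a \in [0,1]$, obeying the identities that
$ax+(1-a)y$ obeys in real vector spaces. It embeds in a cone
\cite[Section~3.1]{GL}, so finite barycenters $\sum_i a_i x_i$ make sense and
can be rearranged as usual. It is \emph{topological} if and only if it has a
topology for which $(x,a,y) \mapsto x +_a y$ is jointly continuous. Finite
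barycenters then depend continuously on the points and on the weights
\cite[Section~3.5]{GL}. It is \emph{weakly locally convex} if and only if every
point has a base of convex, not necessarily open, neighborhoods.

\begin{definition}[Compact ordered algebra]
A \emph{compact ordered algebra} is a non-empty compact Hausdorff topological
barycentric algebra $K$, with a partial ordering $\leq$ whose graph is closed
and for which every $+_a$ is monotonic. It is a \emph{compact algebra} if
$\leq$ is equality.
\end{definition}

When $\sum_i a_i = \sum_j b_j > 0$, we write
$\sum_i a_i x_i \leq \sum_j b_j y_j$ for the inequality between the two
normalized barycenters. Adding the same terms to both sides preserves it. The
converse is a variant of a lemma of Neumann \cite[Lemma~2]{Neumann}.

\begin{lemma}[Cancellation]
\label{lemma:cancel}
In a compact ordered algebra, $x+cz \leq y+cz$ with $c \in \Rp$ implies
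$x \leq y$.
\end{lemma}
\begin{proof}
Replacing one copy of $x$ by $y$ at a time, we obtain $nx+cz \leq ny+cz$, that
is, $x +_{n/(n+c)} z \leq y +_{n/(n+c)} z$. We let $n$ tend to $\infty$.
\end{proof}

Hence every compact algebra is cancellative, and we may apply Lawson's
embedding theorem \cite{Lawson}, \cite[Section~2]{BP}: \emph{a compact algebra
is affinely homeomorphic to a compact convex subset of a Hausdorff topological
vector space, and that space can be taken locally convex if the algebra is
weakly locally convex.} So compact algebras are just non-empty compact convex
sets.

For a compact ordered algebra $K$, let $K^\uparrow$ be $K$ with the topology of
its upwards-closed open sets. This space is stably compact, in particular
locally compact and sober, and its specialization ordering is $\leq$
\cite[Chapter~9]{GL:book}.

\begin{fact}
\label{fact:up}
$K^\uparrow$ is a topological barycentric algebra.
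\end{fact}
Indeed, let $x +_a y$ lie in an upwards-closed open set $W$. The compact set
$\upc x \times \{a\} \times \upc y$ is mapped into $W$, hence so is some open
box $U \times I \times V$ around it. We replace $U$ by the smaller
upwards-closed open neighborhood $K \diff \dc(K \diff U)$ of $x$, and similarly
for $V$.

\begin{deflem}
\label{deflem:rho}
For all points $x,y$ of a compact ordered algebra $K$, there is a least
$t \in \Rp$ such that $x+tz \leq y+tz'$ for some $z,z' \in K$. We write it as
$\rho(x,y)$. The function $\rho$ is lower semicontinuous, $\rho \leq 1$, and
$\rho(x,y)=0$ if and only if $x \leq y$.
\end{deflem}
\begin{proof}
The set of triples $(x,y,t)$ for which such $z,z'$ exist is closed, as the
projection of a closed set along the compact space $K^2$. It contains
$(x,y,1)$, with $z=y$ and $z'=x$.
\end{proof}

\begin{definition}[$\eps$-affine, $\eps$-test]
A map $f$ from a barycentric algebra to a normed space is
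\emph{$\eps$-affine} if and only if
$\|f(x +_a y) - af(x) - (1-a)f(y)\| \leq \eps$ for all $x$, $y$ and $a$.

An \emph{$\eps$-test} on a compact ordered algebra $K$ is a continuous map
$f \colon K \to [0,1]$ such that $f(x)+f(x') \leq f(y)+f(y')+\eps$ whenever
$x+x' \leq y+y'$.
\end{definition}

\begin{lemma}
\label{lemma:test}
Every $\eps$-test $f$ is $\eps$-affine, and
$f(x)-f(y) \leq \rho(x,y)+5\eps$ for all $x,y$.
\end{lemma}
\begin{proof}
By definition, $f(x +_{1/2} y)$ is within $\eps/2$ of $(f(x)+f(y))/2$, and
$x \leq y$ implies $f(x) \leq f(y)+\eps/2$. Fix $x,y$, let
$h(a) \eqdef f(x +_a y)-af(x)-(1-a)f(y)$, and let $|h|$ reach its maximum at
$a$. By symmetry, we may assume $a \leq 1/2$. Since $x +_a y$ is the midpoint
of $y$ and $x +_{2a} y$, we have $|h(a)| \leq |h(2a)|/2+\eps/2$, so
$|h(a)| \leq \eps$.

Let $t \eqdef \rho(x,y)$, with witnesses $z,z'$. By the above,
$f(x)+tf(z) \leq f(y)+tf(z')+\frac52(1+t)\eps$. We conclude since $t \leq 1$
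and $f(z')-f(z) \leq 1$.
\end{proof}

We order $\real^m$ componentwise, and we let
$|u|_+ \eqdef \max(0,u_1,\cdots,u_m)$. The sup norm is
$\|u\|_\infty = \max(|u|_+,|{-u}|_+)$.

\section{Almost affine systems}
\label{sec:systems}

\begin{definition}[Almost affine system]
An \emph{almost affine system} consists of non-empty compact convex subsets
$P_n$ of finite-dimensional normed spaces, $n \in \nat$, and nonexpansive
(namely, $1$-Lipschitz) maps $G_n \colon P_{n+1} \to P_n$, such that $G_n$ is
$\alpha_n$-affine and $\sum_n \alpha_n < \infty$. It is \emph{ordered} if and
only if each $P_n$ lies in some $\real^{m_n}$, with any norm, and each $G_n$ is
monotonic.

A \emph{thread} is a sequence of points $x_n \in P_n$ with $x_n = G_n x_{n+1}$.
The \emph{limit} of the system is the set of threads, as a subspace of
$\prod_n P_n$.
\end{definition}

We write $G_{n,m} \eqdef G_n \circ \cdots \circ G_{m-1}$ and
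$\tau_n \eqdef \sum_{j \geq n} \alpha_j$. By induction on $m-n$, the map
$G_{n,m}$ is $\tau_n$-affine. For two threads $x$ and $y$, $\|x_n-y_n\|$ is
non-decreasing in $n$. Hence two threads such that $\|x_n-y_n\| \to 0$ are
equal. The following telescoping argument is the one used by Hyers
\cite{Hyers}.

\begin{lemma}
\label{lemma:straight}
Let $u_n \in P_n$ satisfy $\|G_n u_{n+1}-u_n\| \leq \beta_n$, where
$\sum_n \beta_n < \infty$. Then $x_n \eqdef \lim_m G_{n,m}u_m$ defines a
thread, and $\|x_n - G_{n,m}u_m\| \leq \sum_{j \geq m} \beta_j$ for all
$m \geq n$.
\end{lemma}
\begin{proof}
We have $\|G_{n,m+1}u_{m+1}-G_{n,m}u_m\| \leq \beta_m$, and every $G_n$ is
continuous.
\end{proof}

\begin{proposition}
\label{prop:limit}
The limit of an almost affine system is a metrizable compact algebra, where
$x +_a y$ is the unique thread $z$ such that
$\|z_n-ax_n-(1-a)y_n\| \to 0$. The $n$th projection is $\tau_n$-affine. If the
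system is ordered, then the limit is a compact ordered algebra under the
componentwise ordering.
\end{proposition}
\begin{proof}
The limit is non-empty, compact and metrizable. Applying
Lemma~\ref{lemma:straight} to $u_n \eqdef ax_n+(1-a)y_n$ and
$\beta_n \eqdef \alpha_n$, we obtain a thread $z$ with
$\|z_n-u_n\| \leq \tau_n$. As a function of $(x,a,y)$, $z_n$ is the uniform
limit of the continuous functions $G_{n,m}(ax_m+(1-a)y_m)$. So it is
continuous, and it is monotonic in $x$ and $y$ if the system is ordered. The
two sides of any identity of barycentric algebras are threads whose $n$th
components lie within $O(\tau_n)$ of the same convex combination, so they are
equal.
\end{proof}

\section{Sampling}
\label{sec:sampling}

In this section, $K$ is a metrizable compact ordered algebra, with a compatible
metric $d \leq 1$, and $\Pf$ is the convex set of finitely supported
probability measures on $K$. The barycenter map from $\Pf$ to $K$ need not be
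uniformly continuous for the weak topology. For a fixed $N$, though, the mean
of $N$ points is a uniformly continuous function of those points. We will
therefore replace barycenters by means of large random samples.

\subsection{Empirical means}

Let $\omega(t) \eqdef \sup\{d(x, x +_a z) \mid x,z \in K, a \geq 1-t\}$. By
uniform continuity, $\omega(t) \to 0$ as $t \to 0$. For two convex combinations
of the same points, and $t<1$,
\begin{equation}
\label{eq:tv}
\sum\nolimits_i \min(a_i,b_i) \geq 1-t
\quad\text{implies}\quad
d\Big(\sum\nolimits_i a_ix_i, \sum\nolimits_i b_ix_i\Big) \leq 2\omega(t),
\end{equation}
because they are of the form $x +_a z$ and $x +_a z'$ with $a \geq 1-t$.

For $\mu \in \Pf$ and $N \geq 1$, let $X_N(\mu)$ be the random point
$\frac1N \sum_{i=1}^N \xi_i$, where the $\xi_i$ are independent with law $\mu$.
We choose a point $r_N(\mu)$ that minimizes $z \mapsto \E\, d(X_N(\mu),z)$ on
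$K$. In particular, $r_N(\delta_x)=x$. Let
\[
e_N \eqdef \sup_{\mu \in \Pf} \E\, d(X_N(\mu), r_N(\mu)).
\]

\begin{lemma}
\label{lemma:conc}
$e_N$ tends to $0$ as $N$ tends to $\infty$.
\end{lemma}
\begin{proof}
Fix $t \in {]0,1[}$, and cover $K$ by $M$ balls of radius $t$. Given $\mu$ and
$N$, one of them, with center $z$, contains $X_N(\mu)$ with probability at
least $1/M$. Let $Z$ be the least number of entries that must be changed in
$(\xi_1,\cdots,\xi_N)$ for the mean to fall in that ball. Changing one entry
changes $Z$ by at most $1$. So the $N$ increments of the martingale
$\E(Z \mid \xi_1,\cdots,\xi_i)$ are bounded by $1$, and the variance of $Z$ is
at most $N$.

Since $Z=0$ with probability at least $1/M$, it follows that
$(\E Z)^2/M \leq N$. By Markov's inequality, $Z > tN$ with probability at most
$\sqrt{M/N}/t$. When $Z \leq tN$, (\ref{eq:tv}) gives
$d(X_N(\mu),z) \leq t+2\omega(t)$. Therefore
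$e_N \leq t+2\omega(t)+\sqrt{M/N}/t$. We let $N$ tend to $\infty$, and then $t$
tend to $0$.
\end{proof}

\begin{lemma}
\label{lemma:aff}
As $N \to \infty$, $d(r_N(a\mu+(1-a)\nu),\ r_N(\mu) +_a r_N(\nu))$ tends to
$0$, uniformly in $\mu,\nu \in \Pf$ and $a \in [0,1]$.
\end{lemma}
\begin{proof}
Fix $k \geq 3$. We write $o(1)$ for quantities that tend to $0$ as
$N \to \infty$, uniformly in $\mu$, $\nu$ and $a$. Let
$b \eqdef \lfloor N/k \rfloor$ and $j \eqdef \lfloor ak \rfloor$. We take
independent variables $\xi_i$ with law $\mu$, $\zeta_i$ with law $\nu$, and $T$
binomial with parameters $N$ and $a$. Let $W$ and $W'$ be the means of the
lists
\[
(\xi_1,\cdots,\xi_T,\zeta_1,\cdots,\zeta_{N-T})
\quad\text{and}\quad
(\xi_1,\cdots,\xi_{jb},\zeta_1,\cdots,\zeta_{(k-j)b}).
\]
Then $W$ has the law of $X_N(a\mu+(1-a)\nu)$. The two lists share at least
$N-|T-jN/k|-k$ entries, each with weight at least $1/N$ in both means. By
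Chebyshev's inequality, that number is at least $(1-2/k)N$ with probability
$1-o(1)$. So $\E\, d(W,W') \leq 2\omega(2/k)+o(1)$, by (\ref{eq:tv}).

Now $W'$ is the mean of $k$ points, of which $j$ have the law of $X_b(\mu)$ and
$k-j$ have the law of $X_b(\nu)$. The mean of $k$ points is uniformly
continuous, so Lemma~\ref{lemma:conc} gives
$\E\, d(W', r_b(\mu) +_{j/k} r_b(\nu)) = o(1)$. Using Lemma~\ref{lemma:conc}
for $W$ as well,
\[
d(r_N(a\mu+(1-a)\nu),\ r_b(\mu) +_{j/k} r_b(\nu)) \leq 2\omega(2/k)+o(1).
\]
The cases $a=1$ and $a=0$ give the same bound for $d(r_N(\mu),r_b(\mu))$ and
$d(r_N(\nu),r_b(\nu))$. Since $|a-j/k| \leq 1/k$ and $k$ is arbitrary, we
conclude by the uniform continuity of $(x,a,y) \mapsto x +_a y$.
\end{proof}

\subsection{Finite families of tests}

For $F \colon K \to \real^m$ and $\mu \in \Pf$, we write $F(\mu)$ for
$\int F\,d\mu$. The next proposition is the core of the paper. It says that
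finitely many tests determine the mean of a large sample, up to a small error,
however small $\eps$ may be.

\begin{proposition}[Finite approximation]
\label{prop:approx}
For all $\eps,\eta>0$, there are an $N \geq 1$ and a finite family
$F=(f_1,\cdots,f_m)$ of $\eps$-tests such that $e_N \leq \eta$ and, for all
$\mu,\nu \in \Pf$:
\begin{enumerate}
\item $d(r_N(a\mu+(1-a)\nu),\ r_N(\mu) +_a r_N(\nu)) \leq \eta$ for every
  $a \in [0,1]$;
\item there are points $x$ and $y$, within $\eta$ of $r_N(\mu)$ and $r_N(\nu)$
  respectively, such that $\rho(x,y) \leq |F(\mu)-F(\nu)|_+ + \eta$.
\end{enumerate}
\end{proposition}
\begin{proof}
We build a family $F_N$ for every $N$, and we show that item~2 holds for $N$
large enough. The other claims hold for $N$ large enough by
Lemmata~\ref{lemma:conc} and~\ref{lemma:aff}.

\emph{Discretization.} Let $\kappa_N>0$ be so small that two lists of $N$
points that are entrywise within $\kappa_N$ of each other have means within
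$1/N$. A partition of unity provides a finite set $E \subseteq K$ and a
continuous map $\Psi$ from $K$ to the simplex
$\Delta(E) \subseteq \real^E$ of probability measures on $E$, such that
$\Psi(x)$ is supported within $\kappa_N$ of $x$. Both depend on $N$. We see
$\Delta(E)$ as a subset of $\Pf$, and we let $\Psi\mu \eqdef \int \Psi\,d\mu$.
Drawing $\xi_i$ from $\mu$, and then $\xi'_i$ from $\Psi(\xi_i)$, couples
$X_N(\mu)$ and $X_N(\Psi\mu)$ within $1/N$. Hence
\begin{equation}
\label{eq:psi}
d(r_N(\Psi\mu), r_N(\mu)) \leq 2e_N+1/N \qquad (\mu \in \Pf).
\end{equation}

\emph{Admissible pairs.} Let $\Gamma$ be the compact set of quadruples
$(x,x',y,y')$ such that $x+x' \leq y+y'$. Given a finitely supported
probability measure $\sigma$ on $\Gamma$, with marginals
$\sigma_1,\cdots,\sigma_4$, we call the pair
$(\alpha,\beta) \eqdef (\frac{\sigma_1+\sigma_2}2, \frac{\sigma_3+\sigma_4}2)$
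\emph{admissible}, and \emph{elementary} if $\sigma$ is a Dirac measure. The
admissible pairs are the convex combinations of the elementary ones. We claim:
\begin{quote}
$(*)$ if $(\alpha_N,\beta_N)$ is admissible, and if $r_N(\alpha_N) \to u$ and
$r_N(\beta_N) \to v$ along a subsequence, then $u \leq v$.
\end{quote}
Indeed, we draw $N$ independent quadruples from the corresponding measure
$\sigma$, and we let $S_1,\cdots,S_4$ be the means of the four coordinates.
Then $S_1 +_{1/2} S_2 \leq S_3 +_{1/2} S_4$. By Lemmata~\ref{lemma:conc}
and~\ref{lemma:aff}, the two sides converge in probability to $u$ and $v$, and
the graph of $\leq$ is closed.

\emph{The tests.} Let $\Theta$ be the set of all $\varphi \in [0,1]^E$ such
that $\langle \varphi, \Psi\alpha-\Psi\beta \rangle \leq \eps/2$ for every
elementary pair $(\alpha,\beta)$. For $\varphi \in \Theta$, the map
$x \mapsto \langle \varphi, \Psi(x) \rangle$ is an $\eps$-test. We let $F_N$
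consist of these maps, where $\varphi$ ranges over a finite subset of $\Theta$
that is $\frac1{2N}$-dense in the sup norm.

Let $Z \subseteq \real^E$ be the compact set consisting of $0$, the vectors
$\delta_e$ with $e \in E$, and the vectors
$\frac2\eps(\Psi\alpha-\Psi\beta)$ with $(\alpha,\beta)$ elementary. The set
$W \eqdef \conv Z - \Rp^E$ is closed, convex and contains $0$. Its polar
$\{\varphi \mid \langle \varphi,w \rangle \leq 1 \text{ for all } w \in W\}$ is
$\Theta$.

Given $\mu,\nu \in \Pf$, let $t \eqdef |F_N(\mu)-F_N(\nu)|_+ + 1/N$, which lies
in $]0,2]$. Then $\langle \varphi, \Psi\mu-\Psi\nu \rangle \leq t$ for every
$\varphi \in \Theta$, so $\Psi\mu-\Psi\nu \in tW$ by the bipolar theorem.
Explicitly,
$\Psi\mu-\Psi\nu = c(\Psi\alpha-\Psi\beta)+s\gamma-\pi$, where $(\alpha,\beta)$
is admissible, $0 \leq c \leq 2t/\eps$, $0 \leq s \leq t$,
$\gamma \in \Delta(E)$ and $\pi \geq 0$. Comparing total masses,
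$\pi = s\gamma'$ for some $\gamma' \in \Delta(E)$. Hence
\begin{equation}
\label{eq:cert}
\Psi\mu+s\gamma'+c\,\Psi\beta = \Psi\nu+s\gamma+c\,\Psi\alpha.
\end{equation}
The bound $c \leq 4/\eps$ does not depend on $N$.

\emph{Conclusion.} Let us assume that item~2 fails for infinitely many $N$, at
$\mu_N,\nu_N$. We form (\ref{eq:cert}) for each of them. Passing to a
subsequence, we may assume that $t_N$, $s_N$, $c_N$ converge to $t$, $s$, $c$,
and that the images under $r_N$ of
$\mu_N,\nu_N,\gamma_N,\gamma'_N,\alpha_N,\beta_N$ converge to $x,y,z,z',u,v$.
We normalize (\ref{eq:cert}) and apply $r_N$ to it. By Lemma~\ref{lemma:aff},
used twice on each side, and by (\ref{eq:psi}), we obtain in the limit:
\[
x+sz'+cv = y+sz+cu.
\]
By $(*)$, the right-hand side is below $y+sz+cv$. By
Lemma~\ref{lemma:cancel}, $x+sz' \leq y+sz$, so $\rho(x,y) \leq s \leq t$.
Since $t = \lim |F_N(\mu_N)-F_N(\nu_N)|_+$, the points $x$ and $y$ satisfy
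item~2 for $N$ large enough in the subsequence, a contradiction.
\end{proof}

\section{The representation theorem}
\label{sec:rep}

\begin{theorem}[Representation theorem]
\label{thm:rep}
Up to isomorphism, the metrizable compact algebras (resp.\ compact ordered
algebras) are exactly the limits of almost affine systems (resp.\ of ordered
almost affine systems).

More precisely, for every metrizable compact ordered algebra $K$, there are
polytopes $P_n \subseteq (\real^{m_n},\|\cdot\|_\infty)$ of diameter at most
$2$, monotonic nonexpansive $2^{-n}$-affine maps
$G_n \colon P_{n+1} \to P_n$, and a map $\Phi$ from $K$ to their limit that is
an affine homeomorphism and an order isomorphism.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:limit}, only the second part needs a proof. Let
$\eps_n \eqdef 2^{-n}/40$. By induction, we choose
$\eta_n \in {]0,\eps_n]}$, and we apply Proposition~\ref{prop:approx} to
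$\eps_n$ and $\eta_n$. This gives a number $N_n$ and a family
$F_n \colon K \to [0,1]^{m_n}$ of $\eps_n$-tests. We take $\eta_{n+1}$ so small
that $d(x,x') \leq \eta_{n+1}$ implies
$\|F_n(x)-F_n(x')\|_\infty \leq \eps_n$.

\emph{The bonding maps.} Let
$H_n \eqdef F_n \circ r_{N_{n+1}} \colon \Pf \to [0,1]^{m_n}$, so that
$H_n(\delta_x)=F_n(x)$. By Lemma~\ref{lemma:test} and
Proposition~\ref{prop:approx}, item~1, $H_n$ is $2\eps_n$-affine. With $x,y$ as
in item~2 of that proposition, Lemma~\ref{lemma:test} also gives
\begin{equation}
\label{eq:H}
|H_n(\mu)-H_n(\nu)|_+ \leq \rho(x,y)+7\eps_n
\leq |F_{n+1}(\mu)-F_{n+1}(\nu)|_+ + 8\eps_n.
\end{equation}
We define $G_n \colon \real^{m_{n+1}} \to \real^{m_n}$ componentwise by
\[
G_n(u)_i \eqdef \inf_{\nu \in \Pf}
\big(H_n(\nu)_i + |u-F_{n+1}(\nu)|_+\big).
\]
Then $|G_n(u)-G_n(v)|_+ \leq |u-v|_+$, so $G_n$ is monotonic and nonexpansive.
Taking $\nu \eqdef \mu$ for the upper bound, and using (\ref{eq:H}) for the
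lower bound,
\begin{equation}
\label{eq:G}
\|G_n(F_{n+1}(\mu))-H_n(\mu)\|_\infty \leq 8\eps_n \qquad (\mu \in \Pf).
\end{equation}

\emph{The polytopes.} Let $Q_n \eqdef \conv F_n(K) = F_n(\Pf)$, a compact
convex set. By (\ref{eq:G}), $G_n$ is $18\eps_n$-affine on $Q_{n+1}$, and it
maps every point of $Q_{n+1}$ within $8\eps_n$ of $F_n(K)$. We choose a
polytope $P_n$ that contains the closed $17\eps_n$-neighborhood of $Q_n$ and is
contained in its $18\eps_n$-neighborhood. Its diameter is at most
$1+36\eps_n \leq 2$.

Every point of $P_{n+1}$ is within $9\eps_n$ of $Q_{n+1}$. It is therefore
mapped by $G_n$ within $17\eps_n$ of $F_n(K)$, hence into $P_n$. For the same
reason, $G_n$ is $36\eps_n$-affine on $P_{n+1}$, hence $2^{-n}$-affine.

\emph{The isomorphism.} By (\ref{eq:G}) at $\mu \eqdef \delta_x$ and
Lemma~\ref{lemma:straight}, the formula
$\Phi_n(x) \eqdef \lim_m G_{n,m}(F_m(x))$ defines a thread $\Phi(x)$. The
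convergence is uniform, so $\Phi$ is continuous, and
\begin{equation}
\label{eq:Phi}
\|\Phi_n(x)-F_n(x)\|_\infty \leq 16\eps_n.
\end{equation}
Since $F_n$ is $\eps_n$-affine, (\ref{eq:Phi}) and the description of $+_a$ in
Proposition~\ref{prop:limit} show that $\Phi$ is affine.

If $x \leq y$, then $|F_m(x)-F_m(y)|_+ \leq 5\eps_m$ for every $m$. Applying
$G_{n,m}$ and letting $m$ tend to $\infty$, $\Phi_n(x) \leq \Phi_n(y)$.
Conversely, let $\Phi(x) \leq \Phi(y)$. Then $|F_n(x)-F_n(y)|_+ \to 0$ by
(\ref{eq:Phi}). Proposition~\ref{prop:approx}, item~2, applied to $\delta_x$
and $\delta_y$, gives points $x^n \to x$ and $y^n \to y$ with
$\rho(x^n,y^n) \to 0$. So $x \leq y$, by Definition and
Lemma~\ref{deflem:rho}. In particular, $\Phi$ is injective.

Finally, let $u$ be any thread. We have seen that $u_n = G_n(u_{n+1})$ is
within $17\eps_n$ of $F_n(z^n)$ for some $z^n \in K$. Then
$\|u_j-\Phi_j(z^n)\|_\infty \leq 33\eps_n$ for $j=n$, hence for every
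$j \leq n$. So $\Phi(z^n)$ converges to $u$. Since $\Phi(K)$ is compact, $\Phi$
is onto, and it is a homeomorphism.
\end{proof}

The following lemma reduces the general case to the metrizable one. Applied to
one-element sets $D$, it shows that every compact ordered algebra is isomorphic
to a closed convex subset of a product of limits of ordered almost affine
systems.

\begin{lemma}
\label{lemma:quot}
Let $K$ be a compact ordered algebra, and $D$ be a closed subset of $K^2$ that
is disjoint from the graph of $\leq$. There is a continuous monotonic affine
map $\pi$ from $K$ onto a metrizable compact ordered algebra such that
$\pi(x) \not\leq \pi(y)$ for all $(x,y) \in D$.
\end{lemma}
\begin{proof}
When $x \not\leq y$, there is a continuous monotonic map $h \colon K \to [0,1]$
with $h(x)>h(y)$ \cite{Nachbin}. By compactness, finitely many such maps
$h_1,\cdots,h_k$ suffice for all the pairs in $D$. Let $H$ be the set of all
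maps $x \mapsto h_i(x +_a z)$, where $1 \leq i \leq k$, $a \in [0,1]$ and
$z \in K$. It is compact in the sup norm, hence separable, and it is closed
under precomposition with the maps $x \mapsto x +_b w$.

Let $x \sqsubseteq y$ if and only if $h(x) \leq h(y)$ for every $h \in H$. This
is a closed preordering that contains $\leq$, misses $D$, and makes every $+_b$
monotonic. Let $\pi$ be the quotient map for the associated equivalence
relation. The quotient is compact, and a countable dense subset of $H$ embeds
it in $\real^\nat$. The induced ordering is closed. The induced operations are
continuous because $\pi \times \mathrm{id} \times \pi$, a continuous surjection
between compact Hausdorff spaces, is a quotient map.
\end{proof}

\section{Separation theorems}
\label{sec:sep}

\subsection{A sandwich theorem}

In the locally convex case, the following holds with $\eps=0$, and is a
standard form of the Hahn-Banach theorem. It differs from the sandwich theorems
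of \cite{Keimel:cones} and \cite[Section~8.1]{GL} in that $q$ is \emph{upper}
semicontinuous. So $q$ can be built from a closed convex set, even a point, and
no convex open set is needed.

\begin{theorem}[Sandwich theorem]
\label{thm:sandwich}
Let $K$ be a compact ordered algebra, $q \colon K \to [-\infty,\infty[$ be
concave and upper semicontinuous, and $p \colon K \to {]-\infty,\infty]}$ be
convex and lower semicontinuous. We assume that $q(x)<p(y)$ whenever
$x \leq y$. There is a constant $L$ such that, for every $\eps>0$, there is a
continuous monotonic $\eps$-affine map $f \colon K \to \real$ with
$q<f<p$ and $\max f-\min f \leq L$.
\end{theorem}
\begin{proof}
Let $M \geq 0$ be such that $q \leq M$ and $p \geq -M$. If $q$ or $p$ is
infinite everywhere, then a constant $f$ fits, so we exclude that case.

We first assume that $K$ is metrizable, and we use the notations of the proof
of Theorem~\ref{thm:rep}. There is a $\gamma \in {]0,1]}$ such that
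\begin{equation}
\label{eq:gap}
d(x,x'),\ d(y,y'),\ \rho(x',y') \leq 2\gamma
\quad\text{implies}\quad q(x)-p(y) \leq -3\gamma.
\end{equation}
Otherwise, by compactness and semicontinuity, we would obtain points $x \leq y$
with $q(x) \geq p(y)$. Let $A \eqdef (2M+2)/\gamma$. We claim that, for $n$
large enough and for all $\mu,\nu \in \Pf$,
\begin{equation}
\label{eq:claim}
\int q\,d\mu-\int p\,d\nu+2\gamma \leq A\,|F_n(\mu)-F_n(\nu)|_+.
\end{equation}
This is clear if $|F_n(\mu)-F_n(\nu)|_+ \geq \gamma$. Otherwise, let
$N \eqdef N_n$, with $n$ so large that $\eta_n \leq \gamma$.
Proposition~\ref{prop:approx} gives points $x'$ and $y'$, within $\gamma$ of
$r_N(\mu)$ and $r_N(\nu)$, with $\rho(x',y') \leq 2\gamma$. Except with
probability at most $2\eta_n/\gamma$, the points $X \eqdef X_N(\mu)$ and
$Y \eqdef X_N(\nu)$ are within $\gamma$ of $r_N(\mu)$ and $r_N(\nu)$. By
concavity, convexity and (\ref{eq:gap}),
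\[
\int q\,d\mu-\int p\,d\nu \leq \E\,(q(X)-p(Y))
\leq -3\gamma+\frac{2\eta_n}\gamma (2M+3\gamma),
\]
and this is at most $-2\gamma$ for $n$ large enough. The claim is proved.

Consider the pairs $(F_n(\mu)-F_n(\nu),s) \in \real^{m_n} \times \real$ where
$s$ is at most the left-hand side of (\ref{eq:claim}). They form a non-empty
convex set, disjoint from the open convex set $\{(u,s) \mid s>A|u|_+\}$. A
separating hyperplane cannot be vertical, so it is the graph of a map
$u \mapsto \langle w,u \rangle+b$ that lies below $A|u|_+$. This forces
$w \geq 0$, $\sum_i w_i \leq A$ and $b \leq 0$. Taking Dirac measures,
\[
q(x)-p(y)+2\gamma \leq \langle w, F_n(x)-F_n(y) \rangle
\qquad (x,y \in K).
\]
Let $g \eqdef \langle w,\Phi_n \rangle$. This map is continuous, monotonic and
$2^{1-n}A$-affine, and $\max g-\min g \leq 2A$. For $n$ large enough, it is
within $\gamma/2$ of $\langle w,F_n \rangle$, by (\ref{eq:Phi}), and then
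$\sup(q-g)+\gamma \leq \inf(p-g)$. We let $f$ be $g$ plus a suitable constant,
and $L \eqdef 2A$.

In general, we apply Lemma~\ref{lemma:quot} to
$D \eqdef \{(x,y) \mid q(x) \geq p(y)\}$. Let $q'$ and $p'$ be the maximum of
$q$ and the minimum of $p$ on the fibers of $\pi$. They satisfy the assumptions
of the theorem on the metrizable quotient, and we compose the resulting map
with $\pi$.
\end{proof}

\begin{corollary}[Strict separation]
\label{corl:sep}
Let $Q$ and $C$ be non-empty closed convex subsets of a compact ordered algebra
$K$, such that no point of $Q$ is below a point of $C$. There is a $c>0$ such
that, for every $\eps>0$, some continuous monotonic $\eps$-affine map
$f \colon K \to [0,1]$ satisfies $\min_Q f \geq \max_C f+c$.
\end{corollary}
\begin{proof}
We apply Theorem~\ref{thm:sandwich} with $q$ equal to $1$ on $Q$ and to
$-\infty$ elsewhere, and $p$ equal to $0$ on $C$ and to $\infty$ elsewhere.
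Then $L \geq 1$. We replace $f$ by $(f-\min f)/L$, and we let $c \eqdef 1/L$.
\end{proof}

This applies to any two distinct points of any compact convex set. It also
applies to any non-empty convex compact saturated subset of $K^\uparrow$ and
any non-empty closed convex subset of $K^\uparrow$ disjoint from it, and then
$f$ is lower semicontinuous on $K^\uparrow$.

\begin{problem}
\label{pb:T0}
Is there a version of Corollary~\ref{corl:sep} for all locally compact sober
topological cones, with values in $[0,\infty]$ and multiplicative errors? Our
proof uses cancellation and the continuity of the operations in the patch
topology, and both may fail there.
\end{problem}

\subsection{Stability and local convexity}

\begin{definition}[Ulam-stable]
A barycentric algebra $\B$ is \emph{Ulam-stable} if and only if there is a
constant $\kappa \geq 1$ such that, for every $\eps>0$, every bounded
$\eps$-affine map $\B \to \real$ is uniformly within $\kappa\eps$ of an affine
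map.
\end{definition}

No topology is involved in this definition. It nonetheless forces local
convexity.

\begin{theorem}
\label{thm:ulam}
Let $K$ be a compact algebra, and $T \colon \B \to K$ be an affine map with
dense image, where $\B$ is Ulam-stable. Then the continuous affine real-valued
maps separate the points of $K$. Hence $K$ is affinely homeomorphic to a
compact convex subset of a locally convex space.
\end{theorem}
\begin{proof}
Let $f \colon K \to \real$ be continuous and $\eps$-affine, and let
$\varphi \colon \B \to \real$ be affine and within $\kappa\eps$ of
$f \circ T$. We let
\[
\varphi^*(x) \eqdef \limsup_{T(b) \to x} \varphi(b),
\qquad
\varphi_*(x) \eqdef \liminf_{T(b) \to x} \varphi(b).
\]
Both maps are within $\kappa\eps$ of $f$. The first is upper semicontinuous and
the second is lower semicontinuous. Since $T$ and $\varphi$ are affine and
$+_a$ is jointly continuous, $\varphi^*$ is concave and $\varphi_*$ is convex.

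By Theorem~\ref{thm:sandwich} with $q \eqdef \varphi^*-3\kappa\eps$ and
$p \eqdef \varphi_*$, there is a continuous $\frac\eps2$-affine map within
$4\kappa\eps$ of $f$. Iterating this, we obtain a uniformly convergent
sequence, whose limit is continuous, affine, and within $8\kappa\eps$ of $f$.
Given $x \neq y$, we start from the map $f$ of Corollary~\ref{corl:sep}, with
$16\kappa\eps<c$. The limit then separates $x$ from $y$. So $K$ embeds in a
power of $\real$.
\end{proof}

A real Banach space $X$ is a \emph{K-space} if and only if there is a constant
$\kappa$ with the following property. For every homogeneous map
$\Omega \colon X \to \real$ such that
$|\Omega(x+y)-\Omega(x)-\Omega(y)| \leq \eps(\|x\|+\|y\|)$, there is a linear,
possibly discontinuous, map $\ell$ such that
$|\Omega(x)-\ell(x)| \leq \kappa\eps\|x\|$. Equivalently, $X$ is not the
quotient of a non-locally convex quasi-Banach space by a line
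\cite{Kalton:three,KPR}. The B-convex spaces \cite{Kalton:three}, in particular
Hilbert spaces and $L_p$ for $1<p<\infty$, and the $\mathcal L_\infty$-spaces
\cite{KR} are K-spaces. The space $\ell_1$ is not \cite{Ribe,Kalton:three}.

\begin{corollary}
\label{corl:K}
Let $T$ be a linear map from a K-space to a Hausdorff topological vector space.
If the closure of the image of the unit ball is compact, then it is affinely
homeomorphic to a compact convex subset of a locally convex space.
\end{corollary}
\begin{proof}
We check that the unit ball is Ulam-stable. This is known, see \cite{CCP}, and
we recall the argument. Let $f$ be $\eps$-affine on the ball, with $f(0)=0$.
Its odd part $g$ is $\eps$-affine and within $\eps$ of $f$. Let
$\Omega(x) \eqdef \|x\|\,g(x/\|x\|)$ and $\Omega(0) \eqdef 0$. This map is
homogeneous, and within $\eps$ of $g$ on the ball, so it is $3\eps$-affine
there. Hence $|\Omega(x+y)-\Omega(x)-\Omega(y)| \leq 6\eps$ when
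$\|x\|+\|y\|=1$. It follows that $f$ is within $(6\kappa+2)\eps$ of a linear
map on the ball. We conclude by Theorem~\ref{thm:ulam}.
\end{proof}

The theorem of Kalton and Roberts on vector measures with compact range
\cite{KR} is a relative of the $\mathcal L_\infty$ case. Read contrapositively,
Corollary~\ref{corl:K} says that Roberts' phenomenon always implies Ribe's. If
a symmetric compact convex set is not locally convex, then the Banach space of
which it is the unit ball is a counterexample to the three-space problem, in
the sense that it is not a K-space.

\section{Diffuse and concentrated measures}
\label{sec:examples}

We now use Proposition~\ref{prop:limit} to build examples. This section does
not depend on Sections~\ref{sec:sampling} to~\ref{sec:sep}.

\subsection{Two almost affine systems}

Let $I_n$ be the set of binary words of length $2^n$, and $P_n$ be the set of
subprobability vectors on $I_n$, with the $\ell_1$ norm. Let
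$\pi_n \colon P_{n+1} \to P_n$ take the marginal on the first $2^n$ letters. A
subprobability measure $\mu$ on Cantor space $\{0,1\}^\nat$ has marginals
$\mu_n \in P_n$. We write $\|\mu\|$ for its mass, and $\lambda$ for the fair
coin-tossing measure. Logarithms are in base $2$.

With $L_n \eqdef 2^{n+1}$, we define two functions on $]0,1]$:
\[
\theta^\hi_n(s) \eqdef \min\Big(1, \frac{\log(1/s)}{L_n}\Big),
\qquad
\theta^\lo_n \eqdef 1-\theta^\hi_n.
\]
Let $\theta_n$ be $\theta_n^\hi$ for every $n$, or $\theta_n^\lo$ for every
$n$. Let $g_n(t) \eqdef \int_0^t \theta_n(s)\,ds$, and
\[
G_n(x) \eqdef \pi_n\big({(g_n(x(w)))}_{w \in I_{n+1}}\big).
\]
So $G_n^\hi$ discards the large masses before taking the marginal, $G_n^\lo$
discards the small ones, and $G_n^\hi+G_n^\lo=\pi_n$.

\begin{lemma}
\label{lemma:G}
$G_n$ is monotonic, nonexpansive and $2^{-n}$-affine, and $G_n \leq \pi_n$.
\end{lemma}
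\begin{proof}
All claims but the third follow from $0 \leq \theta_n \leq 1$. We have
$g_n(t) = t\,\vartheta(t)$, where
$\vartheta(t) \eqdef \int_0^1 \theta_n(ts)\,ds$ satisfies
$|\vartheta(t)-\vartheta(t')| \leq |\log(t/t')|/L_n$. Let $x,y \in P_{n+1}$ and
$0<a<1$. At a coordinate $w$, let $u \eqdef ax(w)$ and $v \eqdef (1-a)y(w)$.
Omitting terms whose coefficient is $0$,
\begin{align*}
& L_n\, |g_n(u+v)-ag_n(x(w))-(1-a)g_n(y(w))| \\
& \quad \leq u \Big|\log\frac{u+v}{x(w)}\Big|
  + v \Big|\log\frac{u+v}{y(w)}\Big| \\
& \quad \leq \Big(u\log\frac1a+v\log\frac1{1-a}\Big)
  + \Big(u\log\frac{u+v}u+v\log\frac{u+v}v\Big).
\end{align*}
The binary entropy is at most $1$. So the first bracket sums over $w$ to at
most $1$, and the second bracket is at most $u+v$. The total error is at most
$2/L_n = 2^{-n}$.
\end{proof}

We therefore have an ordered almost affine system, with $\tau_n=2^{1-n}$. Let
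us identify its limit. For a subprobability measure $\mu$, the vectors
$G_{n,m}(\mu_m) \leq \mu_n$ decrease with $m$. Their limits $\xi_n(\mu)$ form a
thread $\xi(\mu)$, and $\xi_n$ is monotonic and $\tau_n$-affine. Let
\[
\loss_n(\mu) \eqdef \|\mu\|-\|\xi_n(\mu)\| = \|\mu_n-\xi_n(\mu)\|,
\qquad
M \eqdef \{\mu \mid \loss_n(\mu) \to 0\}.
\]

\begin{proposition}
\label{prop:M}
\begin{enumerate}
\item $M$ is convex and contains $0$. It contains every subprobability measure
  that is below a multiple of an element of $M$.
\item $\xi$ is an affine order isomorphism from $M$ onto the limit of the
  system. Transporting the topology, $M$ is a metrizable compact ordered
  algebra.
\item For every clopen set $U$, the map $\mu \mapsto \mu(U)$ is lower
  semicontinuous on $M^\uparrow$.
\end{enumerate}
\end{proposition}
\begin{proof}
1. The function $\loss_n$ is non-negative and $\tau_n$-affine. So, for
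subprobability measures $\nu,\nu'$ and $0<a<1$, $a\nu+(1-a)\nu'$ is in $M$ if
and only if $\nu$ and $\nu'$ are. Clearly $0 \in M$. Let $\nu$ be a
subprobability measure with $\nu \leq c\mu$, where $c \geq 1$ and $\mu \in M$.
Then $\mu/2 \in M$ is equal to $a\nu+(1-a)\nu'$, with $a \eqdef 1/(2c)$ and
$\nu'$ a subprobability measure. So $\nu \in M$.

2, 3. On $M$, we have $\|\mu_n-\xi_n(\mu)\| \to 0$. Hence $\xi$ is affine, by
Proposition~\ref{prop:limit}. It is injective since $\|\mu_n-\nu_n\|$ is
non-decreasing in $n$.

Let $x$ be a thread. Since $x_m \leq \pi_m(x_{m+1})$, the marginals of $x_m$ on
$I_n$ increase with $m$. Their limits are the marginals $\mu_n$ of a
subprobability measure $\mu$, with $x_n \leq \mu_n$ and
$\|\mu_n-x_n\| = \|\mu\|-\|x_n\| \to 0$. Since $G_{n,m}$ is nonexpansive,
$\xi(\mu)=x$, and $\mu \in M$. So $\xi$ is onto.

Moreover, $\mu(U) = \sup_m x_m(U)$, where $m$ ranges over the indices such that
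$U$ depends only on the first $2^m$ letters. This is a supremum of continuous
monotonic functions of $x$. That shows item~3, and also that $\xi$ reflects the
ordering.
\end{proof}

We write $M^\hi$ and $M^\lo$ for the two instances of $M$.

\begin{lemma}
\label{lemma:members}
$M^\hi$ contains $\lambda$ and no Dirac measure. $M^\lo$ contains every Dirac
measure and does not contain $\lambda$. The map $z \mapsto \delta_z$ is
continuous from Cantor space to $M^\lo$.
\end{lemma}
\begin{proof}
The entries of $\lambda_{n+1}$ are equal to $2^{-L_n}$. So
$G_n^\hi(\lambda_{n+1})=\lambda_n$ and $G_n^\lo(\lambda_{n+1})=0$, which
settles the case of $\lambda$.

Next, $g_n^\hi(1) \leq \frac1{L_n}\int_0^1 \log(1/s)\,ds \leq 2^{-n}$. Hence
$\loss_n^\hi(\delta_z) \geq 1-2^{-n}$. For the same reason,
$G_n^\lo((\delta_z)_{n+1})$ is within $2^{-n}$ of $(\delta_z)_n$, so
$\loss_n^\lo(\delta_z) \leq 2^{1-n}$ by Lemma~\ref{lemma:straight}. Finally,
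$\xi_n^\lo(\delta_z) = c_n(\delta_z)_n$ for a constant $c_n$ that does not
depend on $z$, and this is locally constant in $z$.
\end{proof}

\subsection{A compact simplex with no extreme point}

As in Choquet's theory, a convex set is a \emph{simplex} if and only if the
cone of which it is a base is a lattice in the ordering defined by
$u \leq u+v$. In the metrizable locally convex case, the points of a compact
simplex correspond bijectively to the probability measures on its extreme
points. The following strengthens Roberts' theorem \cite{Roberts}. We do not
know of an earlier example that is a simplex.

\begin{theorem}
\label{thm:simplex}
There is a non-empty metrizable compact simplex, in a Hausdorff topological
vector space, that has no extreme point.
\end{theorem}
\begin{proof}
Let $S$ be the convex set of probability measures in $M^\hi$. By
Proposition~\ref{prop:M}, item~1, the cone $\Rp M^\hi$ is downwards-closed among
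the bounded measures and has $S$ as a base. So it is a lattice, and $S$ is a
simplex. By the same item and Lemma~\ref{lemma:members}, every $\mu \in S$ is
atomless. Choosing a Borel set $A$ with $\mu(A)=1/2$, we see that $\mu$ is the
midpoint of $2\mu_{|A}$ and $2\mu-2\mu_{|A}$, which are distinct elements of
$S$. So $S$ has no extreme point.

It remains to find the topology. The map
$T(\mu) \eqdef \mu+(1-\|\mu\|)\lambda$ is affine from $M^\hi$ onto $S$. We have
$T(\mu)=T(\nu)$ if and only if $\mu-\nu$ is a real multiple of $\lambda$, if
and only if
\[
\mu +_{1/2} (\lambda +_s 0) = \nu +_{1/2} (\lambda +_t 0)
\quad\text{for some } s,t \in [0,1].
\]
By compactness, this equivalence relation is closed. So $S$ is compact and
metrizable in the quotient topology. Its operations are continuous, since
$T \times \mathrm{id} \times T$ is a quotient map. Hence $S$ is a compact
algebra, and we conclude by Lawson's embedding theorem.
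\end{proof}

\begin{problem}
A metrizable locally convex compact simplex is an inverse limit of
finite-dimensional simplices \cite{LL}. Is every metrizable compact simplex the
limit of an almost affine system of finite-dimensional simplices, with their
$\ell_1$ norms?
\end{problem}

A \emph{topological cone} is a cone with a topology for which addition and
scalar multiplication are jointly continuous, where $\Rp$ has the Scott
topology. For scalar multiplication, separate continuity is enough
\cite[Section~2]{GL}. The following answers the question of
\cite[Section~6.4]{GL}. Apart from the lattice property, Roberts' set would
serve as well as $S$ in the proof.

\begin{corollary}
There is a $T_0$ topological cone that is not weakly locally convex, and whose
specialization ordering is a lattice.
\end{corollary}
\begin{proof}
We embed $S$ in $V \times \{1\}$, where $V$ is a Hausdorff topological vector
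space, and we let $\C \eqdef \Rp S \subseteq V \times \real$, ordered by
$u \leq u+v$. This is a lattice. In the topology inherited from
$V \times \real$, the sets $[0,R] \cdot S$ are compact. So the ordering is
closed, and $\dc D$ is compact for every compact $D \subseteq \C$.

We give $\C$ a new topology, whose closed sets are $\C$ and the compact
downwards-closed sets. Its specialization ordering is $\leq$, and scalar
multiplication is separately continuous. As for addition, let $D$ be compact
and downwards-closed, with $u+v \notin D$. The set
$A \eqdef \{(u',v') \mid u'+v' \in D\}$ is a compact subset of $D \times D$,
disjoint from the compact set $(D \cap \upc u) \times (D \cap \upc v)$. In the
inherited topology, there are therefore open sets $U \supseteq D \cap \upc u$
and $U' \supseteq D \cap \upc v$ with $U \times U'$ disjoint from $A$. Then
$(\C \diff \dc(D \diff U)) \times (\C \diff \dc(D \diff U'))$ is a neighborhood
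of $(u,v)$ for the new topology, and it is disjoint from $A$.

Every closed subset $C$ of $S$ is equal to $S \cap \dc C$, so $S$ is a convex
subspace of $\C$. If $\C$ were weakly locally convex, then $S$ would be, too.
By Lawson's embedding theorem and the Krein-Milman theorem, $S$ would have an
extreme point.
\end{proof}

\subsection{A valuation with no barycenter}

A topological barycentric algebra is \emph{linearly separated} if and only if,
whenever $x \not\leq y$ in the specialization ordering, there is a lower
semicontinuous affine map $\Lambda$ to $[0,\infty]$ with
$\Lambda(x)>\Lambda(y)$. A \emph{barycenter} of a probability valuation $\nu$
is a point $x$ such that $\Lambda(x)=\int \Lambda\,d\nu$ for every such map
$\Lambda$. Barycenters exist on every non-empty compact, linearly separated,
locally convex-compact, sober topological barycentric algebra
\cite[Section~10.3]{GL}. We show that ``locally convex-compact'' cannot be
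weakened to ``locally compact''.

\begin{theorem}
$\B \eqdef (M^\lo)^\uparrow$ is a linearly separated, stably compact
topological barycentric algebra with a least element, and some probability
valuation on $\B$ has no barycenter.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:M} and Fact~\ref{fact:up}, $\B$ is a stably compact
topological barycentric algebra, with least element $0$. The maps
$\Lambda_U(\mu) \eqdef \mu(U)$, with $U$ clopen, are affine and lower
semicontinuous, and they determine the ordering. So $\B$ is linearly separated.

By Lemma~\ref{lemma:members}, we can form the image valuation $\nu$ of
$\lambda$ under $z \mapsto \delta_z$. A barycenter $\mu \in \B$ of $\nu$ would
satisfy $\mu(U) = \int \delta_z(U)\,d\lambda(z) = \lambda(U)$ for every clopen
set $U$. Then $\mu=\lambda$, but $\lambda$ is not in $M^\lo$.
\end{proof}

\end{document}
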